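# A pencil-and-paper proof that $S_2[2,3,13]$ exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of Braun and Wassermann that a $q$-Steiner system $S_2[2,3,13]$ exists. The proof distinguishes the orbits of 2-subspaces $\{0,x,y,x+y\}$ of $\mathbb F_{2^{13}}$ under the normalizer of a Singer cycle by equations $x^uy^v=(x+y)^{u+v}$ with one- or two-digit exponents. It needs no incidence matrix, difference tables, cyclotomic classes or precomputed logarithms. All the data are printed, and each entry can be checked by a short hand calculation.

## 1. Introduction

Call a 2-dimensional subspace of $\mathbb F_2^{13}$ a *line* and a 3-dimensional subspace a *plane*. An $S_2[2,3,13]$ is a set of planes such that every line lies in exactly one of them. Let $\mathcal A_2(13,4,3)$ be the largest number of planes with pairwise subspace distance at least 4, that is, with no two sharing a line.

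**Theorem** (Braun and Wassermann [1]).

1. An $S_2[2,3,13]$ exists.
2. A Steiner system $S(3,8,8192)$ exists.
3. $\mathcal A_2(13,4,3)=1597245$.

### Previous proofs

The known proofs take 15 orbits of planes under the normalizer of a Singer cycle. Etzion and Vardy [2] had earlier found 14 compatible orbits of this group.

The proofs in [1] and in the journal version [3] compute a Kramer–Mesner matrix with 105 rows and more than 25000 columns. They then list a solution of the resulting exact cover problem.

The simplest verification I know is that of Buratti, Nakić and Wassermann [4, §6.1], intended to be checked "almost by hand". It represents the 15 planes by sets of exponents in $\mathbb Z_{8191}$ and shows that their 630 differences lie in distinct cyclotomic classes of order 630. A complete check along these lines involves two kinds of logarithm:

- Identifying the classes takes 315 discrete logarithms in $\mathbb Z_{8191}^*$, one for each pair of opposite differences.
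- Confirming that the exponent sets are subspaces takes 60 Zech logarithms in $\mathbb F_{2^{13}}$.

The general existence theorem of Keevash, Sah and Sawhney [5] requires sufficiently large dimension and does not give dimension 13. These remain the only parameters for which concrete nontrivial $q$-Steiner systems of strength at least 2 are known [6, Example 6.10].

### What is new

The proof below simplifies both parts of the verification.

**One short relation for each line.** Lemma 2 separates orbits of lines by multiplicative relations with small exponents. The 315 discrete logarithms in $\mathbb Z_{8191}^*$ are replaced by 112 linear congruences, such as
$$27\cdot 1+19\cdot(-86)-46\cdot(-213)\equiv0\pmod{8191}.$$

**Base planes that factor.** We choose representatives whose nonzero elements are polynomials of degree at most 9, all with factors of degree at most 6. They are subspaces by construction. The few field logarithms needed follow from 22 one-line polynomial identities, which also prove that the defining polynomial of the field is irreducible.

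The design itself is not new. Our planes are other representatives of the 15 orbits found by computer in [1], and the proof is still the verification of a finite example. It assumes no result or computation from the earlier papers.

The reduction to orbits in Lemma 1 is standard [1–4], and the deduction of part 2 is due to Etzion and Vardy [7]. The determinant argument in Lemma 2 adapts the familiar uniqueness proof for rational reconstruction. Obtaining logarithms from identities between products of small polynomials is the idea of index calculus, as in [8].

## 2. Orbits of lines

Put $\mathbb F=\mathbb F_{2^{13}}$ and $p=8191$. The group $\mathbb F^*$ has prime order $p$. Let $\Gamma$ be the group of the $13p$ maps
$$x\mapsto ax^{2^j}\qquad(a\in\mathbb F^*,\ 0\le j<13),$$
all of which are $\mathbb F_2$-linear. Call two lines *equivalent* if they lie in the same $\Gamma$-orbit.

**Lemma 1.** Suppose that the $15\cdot7=105$ lines of the planes $\Pi_1,\dots,\Pi_{15}$ are pairwise inequivalent. Then the planes $\gamma\Pi_n$, for $\gamma\in\Gamma$ and $1\le n\le15$, form an $S_2[2,3,13]$.

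*Proof.* Suppose that an element of $\Gamma$ fixes two distinct nonzero elements $x,y$. Then $(x/y)^{2^j}=x/y\notin\mathbb F_2$. Since 13 is prime, $j=0$, and then $a=1$.

The stabilizer of a line therefore acts faithfully on its three nonzero elements. Its order divides both 6 and $13p$, so it is trivial.

There are $p(p-1)/6=105\,|\Gamma|$ lines, so there are exactly 105 orbits. Thus every line is the image of exactly one of the given lines under exactly one $\gamma$. It follows that the line lies in $\gamma\Pi_n$ for exactly one pair $(\gamma,n)$. ∎

Let $(x,y,z)$ be the nonzero elements of a line, in some order. A *relation* for $(x,y,z)$ is an integer triple $r=(u,v,w)$ such that
$$u+v+w=0,\qquad \gcd(u,v,w)=1,\qquad x^uy^vz^w=1.$$
Relations are preserved by $\Gamma$: squaring preserves the last equation, and a common scalar cancels because $u+v+w=0$.

The *height* of $r$ is $h(r)=\max(|u|,|v|,|w|)$. Its *shape* is the pair $h:k$, where $h=h(r)$ and $k=\min(|u|,|v|,|w|)$. Permuting or negating $r$ does not change its shape.

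**Lemma 2.** Fix an ordered line $(x,y,z)$.

(a) Any two relations of height at most 90 agree up to sign.

(b) If $r_1,r_2,r_3$ are relations of height at most 150 with $r_1+r_2+r_3=0$, then every relation of height at most 100 is one of $\pm r_1,\pm r_2,\pm r_3$.

*Proof.* For relations $r=(u,v,w)$ and $r'=(u',v',w')$, put $\Delta(r,r')=uv'-vu'$. Both triples are primitive and have sum zero, so $\Delta=0$ implies $r'=\pm r$.

Eliminating $y/z$ from
$$(x/z)^u(y/z)^v=1=(x/z)^{u'}(y/z)^{v'}$$
gives $(x/z)^\Delta=1$. Since $x/z$ has order $p$, we have $p\mid\Delta$.

Shifting both triples cyclically does not change $\Delta$. We may therefore assume $uv\ge0$, and then
$$|\Delta|\le(|u|+|v|)\,h(r')=h(r)\,h(r').$$

Part (a) follows because $90^2<p$.

For (b), let $r'$ have height at most 100. Since $150\cdot100<2p$, each of the three numbers $\Delta(r_i,r')$ is $0$ or $\pm p$. Their sum is zero, so one of them is zero. ∎

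## 3. The field and a few logarithms

We write polynomials in $\mathbb F_2[t]$ as binary strings, with the leading coefficient first. Thus $1011$ means $t^3+t+1$. Let
$$\varphi=t^{13}+t^{12}+t^{10}+t^9+1,$$
and let $\theta$ be a root of $\varphi$ in an extension of $\mathbb F_2$. Clearly $\theta\ne0,1$.

Write $X\sim Y$ for the exact polynomial identity $X+Y=\varphi$. It implies $X(\theta)=Y(\theta)$. Put
$$A=11,\quad B=111,\quad C=1011,\quad D=1101,$$
$$F=11001,\quad G=11111,\quad W=1001001.$$
Multiplying out gives eight identities:
$$
\begin{array}{llll}
(1)& t^9A^2B\sim1, &\qquad(5)& W^2\sim t^6A^5B,\\
(2)& B^2C^2\sim t^8A^5, &\qquad(6)& t^6CG\sim A^2B^2,\\
(3)& D^4\sim t^8A^2C, &\qquad(7)& t^9F\sim A^2G^2,\\
(4)& ABW\sim t^{10}D, &\qquad(8)& F^2\sim t^6A^4D.
\end{array}
$$

Evaluate at $\theta$, keeping the same letters for the values. Read in order, the identities show that all seven values are nonzero. We now solve for them.

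- By (1) and (4), $B=\theta^{-9}A^{-2}$ and $W=\theta^{19}AD$. Then (5) gives $D^2=\theta^{-41}A$.
- Now (3) gives $C=\theta^{-90}$, and (2) gives $A^9=\theta^{-206}$.
- By (6), (7) and (8), $G=\theta^{66}A^{-2}$, $F=\theta^{123}A^{-2}$ and $D=\theta^{240}A^{-8}=\theta^{446}A$.

Comparing the expressions for $D$ and $D^2$ gives $A=\theta^{-933}$. Substituting in $A^9=\theta^{-206}$ gives $\theta^{8191}=1$. Hence $\theta$ lies in $\mathbb F$ and generates $\mathbb F^*$, and $\varphi$ is its minimal polynomial.

We identify $\mathbb F$ with the polynomials of degree less than 13. All logarithms are to the base $\theta$ and are taken modulo $p$. We have found:

| | $A$ | $B$ | $C$ | $D$ | $F$ | $G$ | $W$ |
|---|---|---|---|---|---|---|---|
| log | −933 | 1857 | −90 | −487 | 1989 | 1932 | −1401 |

Each identity in Table 1 determines one more logarithm from those already known.

**Table 1. The remaining logarithms.**

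| polynomial | identity | log |
|---|---|---|
| $E=10011$ | $t^9E\sim A^4B^4$ | 3687 |
| $I=101001$ | $t^6A^2I\sim B^2E^2$ | −3434 |
| $J=101111$ | $t^6BJ\sim A^4D^2$ | 1622 |
| $K=110111$ | $t^8K\sim A^8$ | 719 |
| $L=111011$ | $t^7L\sim A^6BK$ | −3029 |
| $M=111101$ | $t^6A^2M\sim I^2$ | 3183 |
| $Q=1011011$ | $t^6Q\sim A^3B^2CD$ | 332 |
| $R=1100001$ | $R^2\sim t^9A^4$ | 2234 |
| $S=1101101$ | $t^7S\sim ACD$ | −1517 |
| $H=100101$ | $t^7H\sim A^3ER$ | 3115 |
| $P=1010111$ | $t^7P\sim A^2BCH$ | 3009 |
| $N=1000011$ | $t^7N\sim A^3DP$ | −284 |
| $T=1110011$ | $t^7T\sim AB^2N$ | 2490 |
| $U=1110101$ | $t^5U\sim A^5B^2E$ | 2731 |

## 4. The fifteen planes

Table 2 gives four rows for each plane $\Pi_n$.

The **first row** lists nonzero polynomials $x_0,\dots,x_6$, where $x_{i+3}=x_i+x_{i+1}$ for $i=0,1,2,3$. They are the seven nonempty sums of $x_0,x_1,x_2$, so they are the nonzero elements of a plane. Its seven lines are
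$$\ell_{n,i}=(x_i,x_{i+1},x_{i+3}),\qquad i\in\mathbb Z_7.$$

The **second row** factors each $x_i$.

The **third row** gives $e_i=\log x_i$, the sum of the logarithms of its factors.

The **fourth row** gives, in column $i$, a relation $(u,v,w)$ for $\ell_{n,i}$, which we call the *label* of that line. Each label is primitive, has sum zero, and satisfies
$$ue_i+ve_{i+1}+we_{i+3}\equiv0\pmod{8191}.\tag{$*$}$$

For example, $\ell_{1,1}=(t,\ t^4C,\ tAK)$ has logarithms $(1,-86,-213)$ and label $(27,19,-46)$. Here the left side of $(*)$ is $27-1634+9798=8191$.

**Table 2. The planes and their labels.** A dagger marks a label of height greater than 90.

| $n$ | $i=0$ | $i=1$ | $i=2$ | $i=3$ | $i=4$ | $i=5$ | $i=6$ |
|---|---|---|---|---|---|---|---|
| **1** | 1 | 10 | 10110000 | 11 | 10110010 | 10110011 | 10110001 |
| | $1$ | $t$ | $t^4C$ | $A$ | $tAK$ | $BM$ | $A^2H$ |
| | 0 | 1 | −86 | −933 | −213 | −3151 | 1249 |
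| | (67,12,−79) | (27,19,−46) | (30,−71,41) | (−63,38,25) | (6,−29,23) | (−99,65,34)† | (−31,5,26) |
| **2** | 1 | 110 | 10000000 | 111 | 10000110 | 10000111 | 10000001 |
| | $1$ | $tA$ | $t^7$ | $B$ | $tN$ | $A^3F$ | $ACD$ |
| | 0 | −932 | 7 | 1857 | −283 | −810 | −1510 |
| | (−87,8,79) | (44,−71,27) | (−59,58,1) | (−94,51,43)† | (21,23,−44) | (−49,18,31) | (16,43,−59) |
| **3** | 1 | 1000 | 1010100 | 1001 | 1011100 | 1011101 | 1010101 |
| | $1$ | $t^3$ | $t^2B^2$ | $AB$ | $t^2AD$ | $BG$ | $A^6$ |
| | 0 | 3 | 3716 | 924 | −1418 | 3789 | 2593 |
| | (13,67,−80) | (73,−92,19)† | (82,−85,3) | (15,−43,28) | (9,−55,46) | (−85,61,24) | (1,−51,50) |
| **4** | 1011 | 100000 | 111010100 | 101011 | 111110100 | 111111111 | 111011111 |
| | $C$ | $t^5$ | $t^2U$ | $AF$ | $t^2A^2F$ | $BW$ | $ADF$ |
| | −90 | 5 | 2733 | 1056 | 125 | 456 | 569 |
| | (3,−89,86) | (19,26,−45) | (45,34,−79) | (68,−73,5) | (33,−58,25) | (−87,26,61) | (16,−79,63) |
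| **5** | 1 | 11010 | 111101010 | 11011 | 111110000 | 111110001 | 111101011 |
| | $1$ | $tD$ | $tA^2BC$ | $A^2B$ | $t^4G$ | $A^3BD$ | $DJ$ |
| | 0 | −486 | −98 | −9 | 1936 | −1429 | 1135 |
| | (53,1,−54) | (−69,58,11) | (−43,23,20) | (73,2,−75) | (−70,37,33) | (19,6,−25) | (1,71,−72) |
| **6** | 1100000 | 10011011 | 1000110101 | 11111011 | 1010101110 | 1011001110 | 1001010101 |
| | $t^5A$ | $DG$ | $CQ$ | $BH$ | $tABJ$ | $tA^5D$ | $BDE$ |
| | −928 | 1445 | 242 | −3219 | 2547 | 3040 | −3134 |
| | (15,26,−41) | (22,57,−79) | (4,−79,75) | (31,−50,19) | (15,−73,58) | (−37,5,32) | (61,−64,3) |
| **7** | 10101 | 11101101 | 1001001101 | 11111000 | 1010100000 | 1010110101 | 1001011000 |
| | $B^2$ | $AQ$ | $GK$ | $t^3G$ | $t^5B^2$ | $AB^2G$ | $t^3A^3D$ |
| | 3714 | −601 | 2651 | 1935 | 3719 | −3478 | −3283 |
| | (33,7,−40) | (−23,1,22) | (19,−20,1) | (2,57,−59) | (39,49,−88) | (−71,67,4) | (11,−85,74) |
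| **8** | 1010000 | 10000000 | 1000110001 | 11010000 | 1010110001 | 1011100001 | 1001100001 |
| | $t^4A^2$ | $t^7$ | $A^5G$ | $t^4D$ | $DS$ | $B^2H$ | $A^2DF$ |
| | −1862 | 7 | −2733 | −483 | −2004 | −1362 | −364 |
| | (43,4,−47) | (37,−44,7) | (−16,3,13) | (−97,42,55)† | (29,41,−70) | (−31,4,27) | (30,−91,61)† |
| **9** | 11100 | 101000101 | 1001100000 | 101011001 | 1100100101 | 1100111001 | 1001111100 |
| | $t^2B$ | $A^4B^2$ | $t^5E$ | $BT$ | $DW$ | $AFG$ | $t^2AU$ |
| | 1859 | −18 | 3692 | −3844 | −1888 | 2988 | 1800 |
| | (47,22,−69) | (21,37,−58) | (−60,13,47) | (5,19,−24) | (4,−23,19) | (43,10,−53) | (−65,9,56) |
| **10** | 1100110 | 10111100 | 100001011 | 11011010 | 110110111 | 111010001 | 101101101 |
| | $tA^5$ | $t^2J$ | $A^2P$ | $tS$ | $BD^2$ | $EG$ | $A^2W$ |
| | 3527 | 1624 | 1143 | −1516 | 883 | −2572 | −3267 |
| | (16,−57,41) | (20,−57,37) | (30,−59,29) | (−89,79,10) | (53,20,−73) | (5,56,−61) | (−62,9,53) |
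| **11** | 11111 | 1101000 | 10001000 | 1110111 | 11100000 | 11111111 | 10010111 |
| | $G$ | $t^3D$ | $t^3A^4$ | $A^4B$ | $t^5B$ | $A^7$ | $B^2C$ |
| | 1932 | −484 | −3729 | −1875 | 1862 | 1660 | 3624 |
| | (11,70,−81) | (1,−18,17) | (12,35,−47) | (−53,12,41) | (3,−61,58) | (10,−77,67) | (20,−39,19) |
| **12** | 1100011 | 100100100 | 1000101111 | 101000111 | 1100001011 | 1101101000 | 1001001100 |
| | $A^2G$ | $t^2W$ | $A^3R$ | $CH$ | $BDF$ | $t^3S$ | $t^2A^2J$ |
| | 66 | −1399 | −565 | 3025 | 3359 | −1514 | −242 |
| | (−65,12,53) | (28,−59,31) | (−37,33,4) | (−41,19,22) | (10,−31,21) | (4,−35,31) | (8,−69,61) |
| **13** | 100010 | 110000011 | 1010000100 | 110100001 | 1100000111 | 1100100101 | 1010100110 |
| | $tA^4$ | $A^2CD$ | $t^2BL$ | $A^2U$ | $GI$ | $DW$ | $tDK$ |
| | −3731 | −2443 | −1170 | 865 | −1502 | −1888 | 233 |
| | (62,3,−65) | (10,−21,11) | (16,−25,9) | (71,−78,7) | (−87,43,44) | (7,−29,22) | (73,24,−97)† |
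| **14** | 11111111 | 101000111 | 1001000000 | 110111000 | 1100000111 | 1111111000 | 1010111111 |
| | $A^7$ | $CH$ | $t^6AB$ | $t^3K$ | $GI$ | $t^3CD$ | $ACL$ |
| | 1660 | 3025 | 930 | 722 | −1502 | −574 | −4052 |
| | (−69,53,16) | (84,−89,5) | (−88,1,87) | (−73,66,7) | (69,5,−74) | (39,1,−40) | (−51,11,40) |
| **15** | 111000 | 1011001 | 1010000001 | 1100001 | 1011011000 | 1011100000 | 1010111001 |
| | $t^3B$ | $AK$ | $EJ$ | $R$ | $t^3Q$ | $t^5AD$ | $A^4I$ |
| | 1860 | −214 | −2882 | 2234 | 335 | −1415 | 1025 |
| | (−72,11,61) | (81,4,−85) | (−57,13,44) | (−41,35,6) | (59,−90,31) | (87,5,−92)† | (16,11,−27) |

**The 105 labels have distinct shapes and heights below 100.** Here are the shapes in increasing order. An entry such as `23:1,4` stands for the two shapes $23:1$ and $23:4$.

```
16:3        18:1         20:1        21:10             23:1,4
24:5        25:6,9       27:11       29:6,7            31:4,5,10
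35:4        37:4,5       39:19       40:1,7            41:6,15,19
43:15,20    44:7,21      45:19       46:19             47:4,12
49:18       50:19        51:1,11     53:10,12          54:1
55:9        57:13,16,20  58:21,25    59:1,2,16,28,29   60:13
61:3,5      62:9         63:25       64:3              65:3,9,12
69:8,11,16,22            70:29,33    71:4,27,30        72:1,11
73:5,7,15,20             74:5        75:2              77:10
78:7        79:4,12,16,22,34         80:13             81:11
85:3,4,11,24             87:8,26,43  88:1,39           89:3,5,10
90:31       91:30        92:5,19     94:43             97:24,42
99:34
```

For each of the seven daggered labels $r_1$, Table 3 gives two further relations $r_2,r_3$ for the same line, with $r_1+r_2+r_3=0$. All these triples are primitive and have height at most 149. By linearity, $(*)$ needs checking only for $r_2$.

**Table 3. Companions of the seven daggered labels.**

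| line | $r_1$ | $r_2$ | $r_3$ |
|---|---|---|---|
| $\ell_{1,5}$ | (−99,65,34) | (59,44,−103) | (40,−109,69) |
| $\ell_{2,3}$ | (−94,51,43) | (15,79,−94) | (79,−130,51) |
| $\ell_{3,1}$ | (73,−92,19) | (−93,5,88) | (20,87,−107) |
| $\ell_{8,3}$ | (−97,42,55) | (29,−97,68) | (68,55,−123) |
| $\ell_{8,6}$ | (30,−91,61) | (−91,3,88) | (61,88,−149) |
| $\ell_{13,6}$ | (73,24,−97) | (−101,79,22) | (28,−103,75) |
| $\ell_{15,5}$ | (87,5,−92) | (20,−93,73) | (−107,88,19) |

**No companion $r_2$ or $r_3$ has the shape of a label.** Indeed, the companions of height below 100 have shapes $91:3$, $93:5$, $93:20$, $94:15$ and $97:29$, and none of these is in the sorted list.

## 5. Proof of the theorem

**Part 1.** Suppose that two of the lines $\ell_{n,i}$, with different index pairs, are equivalent. Call them $\ell$ and $\ell'$, with labels $r$ and $r'$, where $h(r')\le h(r)$. Since $\Gamma$ preserves relations, some permutation $s$ of $r'$ is a relation for $\ell$.

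If $h(r)\le90$, then $s=\pm r$ by Lemma 2(a). If $h(r)>90$, then by Lemma 2(b), $s$ is, up to sign, $r$ or one of its two companions. No companion has the shape of a label, so again $s=\pm r$.

Thus $r$ and $r'$ have the same shape, which is a contradiction. The 105 lines are pairwise inequivalent, and Lemma 1 gives an $S_2[2,3,13]$. Call it $\mathcal S$.

**Part 2.** Take $\mathbb F$ as the point set, and take all additive cosets of the planes in $\mathcal S$ as blocks. Three distinct points $a,b,c$ lie in a coset of $\Pi$ exactly when $\Pi$ contains the line $\langle a+b,a+c\rangle$. There is exactly one such $\Pi\in\mathcal S$, and the coset must be $a+\Pi$. The blocks therefore form an $S(3,8,8192)$.

**Part 3.** There are $p(p-1)/6=11180715$ lines, and each plane contains seven. A set of planes in which no two share a line therefore has at most $11180715/7=1597245$ members. The system $\mathcal S$ covers every line exactly once, so it attains this bound. ∎
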